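# Stochastic Online Fisher Markets: A Short Analysis through a Reciprocal Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an online Fisher market, users with private budgets and linear utilities arrive one at a time and buy their favorite bundles at posted prices. Jalota and Ye proved that, for $n$ i.i.d. users, moving prices along the observed excess demand gives $O(\sqrt n)$ regret and constraint violation. The hard part is to keep prices away from zero, since the algorithm never projects them. We give a short, self-contained proof in which this part is a single induction on the sum of the reciprocal prices. It treats any number of goods at once and allows any positive initial prices. One further inequality gives their $O(n^{2/5})$ guarantee for a two-stage step size without their finite-support assumption. We also give short proofs of their static pricing lower bound and their logarithmic regret bound for a known distribution.

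## 1 Introduction

A Fisher market divides scarce goods among users who have fixed budgets. When all budgets and utilities are known, the convex program of Eisenberg and Gale (1959) yields market-clearing prices. A planner who meets users one by one, and sees only what they buy, cannot solve this program and has to learn prices while selling.

Jalota and Ye (2025), henceforth JY, showed that a simple rule suffices. After each purchase, every price moves in proportion to the difference between the amount bought and the supply per user. Their main theorem on this *revealed preference algorithm* (JY, Theorem 3) bounds its regret and constraint violation by $O(\sqrt n)$.

The rule is a subgradient method, and the analysis of such methods is short when subgradients are bounded. Here demand blows up as a price approaches zero, so the substance of the theorem is a lower bound on prices. JY argue for this bound with one good, then with two, and then with $m$. They split price space into three regimes, follow the potential $\mathbf p^\top\mathbf d$ through excursions into the low-price regime, and pass bounds from one good to the next. A separate estimate bounds prices from above.

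### 1.1 Our Contributions

Our main contribution is a simpler proof of this theorem (Theorem 1). A linear potential such as $\mathbf p^\top\mathbf d$ can remain large while one price vanishes, which is why it needs the additional comparisons between goods. We use instead
$$\Phi(\mathbf p)=\sum_{j=1}^m \frac1{p_j},$$
which controls every price at once and cannot increase when some price is small. No excursion times or passage from good to good are needed. The resulting price floor is inverse polynomial in $m$ and in the ratio $\rho$ of the largest to the smallest utility, whereas the floor in JY carries a factor $(4\rho)^{-2m}$. The entire proof is in Appendix A and invokes no outside result.

Next, we prove the $O(n^{2/5})$ guarantee for a two-stage step size (Theorem 2). JY state it for finitely supported distributions and leave continuous distributions open. Our proof covers both.

Finally, we reprove the two results against which JY compare this algorithm: the $\Omega(\sqrt n)$ bound for static prices (Theorem 3) and the $O(\log n)$ regret bound for a known discrete distribution (Theorem 4). We do not revisit their strictly feasible variants.

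## 2 Literature Review

The closest work is JY, to whom the model and algorithms are due. Once prices are bounded, our regret calculation is a compact form of theirs, which parallels that of Li, Sun and Ye (2020) for online linear programming. The new part of the proof of Theorem 1 is the price bound. The function $\Phi$ itself is the classical inverse barrier of nonlinear programming (Fiacco and McCormick, 1968), used here only in the analysis.

For offline linear Fisher markets, Nan, Gao and Kroer (2025) show that additive tâtonnement keeps prices positive without projection. In their process the same buyers are present in every round, so their lemma does not cover a single user who changes at each step. They also prove quadratic growth of the dual objective, using an equilibrium allocation. We obtain quadratic growth from convexity in logarithmic prices, a change of variables used by Cole et al. (2017) and by Chen, Jiang and So (2025). This route needs no equilibrium allocation and applies directly to continuous distributions.

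Two further ideas come from online resource allocation. The two-stage schedule and the outline of its analysis are from Gao et al. (2024). The stopped martingale of remaining capacities is from the re-solving literature (Jasin and Kumar, 2012; Chen, Li and Ye, 2024). JY use both.

## 3 Model and Problem Formulation

### 3.1 Preliminaries and Individual Optimization Problem

There are $m$ divisible goods with capacities $\mathbf c=n\mathbf d$, where $\mathbf d>\mathbf 0$. User $t\in[n]$ has a budget $w_t\in[\underline w,\bar w]$, with $\underline w>0$, and a nonzero utility vector $\mathbf u_t\ge\mathbf 0$. The pairs $(w_t,\mathbf u_t)$ are i.i.d. with distribution $\mathcal D$. Vector inequalities are coordinatewise, and $\|\cdot\|$ is the Euclidean norm.

A policy $\pi$ posts prices $\mathbf p^t>\mathbf 0$ before seeing user $t$, who then buys
$$\mathbf x_t\in\arg\max\{\mathbf u_t^\top\mathbf x:\ (\mathbf p^t)^\top\mathbf x\le w_t,\ \mathbf x\ge\mathbf 0\}.$$
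Ties may be broken in any way that does not depend on future arrivals. An optimal bundle exhausts the budget and contains only goods that maximize $u_{tj}/p^t_j$.

For the revealed preference algorithm we make the same assumption as JY. It implies their other assumption, that every good has a potential buyer.

**Assumption 1 (Positive Utilities).** All utilities lie in $[\underline u,\bar u]$, where $\underline u>0$. We write $\rho=\bar u/\underline u$.

If good $j$ is bought, then $u_j/p_j\ge u_k/p_k$ for every $k$. Under Assumption 1, an optimal bundle $\mathbf x$ at prices $\mathbf p$ therefore satisfies
$$\mathbf p^\top\mathbf x=w,\qquad\text{and}\qquad x_j>0\ \Longrightarrow\ p_j\le\rho\min_k p_k. \tag{1}$$

### 3.2 Performance Metrics

The benchmark is the hindsight value of the Eisenberg–Gale program,
$$U_n^*=\max\Big\{\sum_{t=1}^n w_t\log(\mathbf u_t^\top\mathbf y_t):\ \sum_{t=1}^n\mathbf y_t\le\mathbf c,\ \mathbf y_t\ge\mathbf 0\Big\}.$$
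The regret and constraint violation of a policy are
$$R_n(\pi)=\mathbb E\Big[U_n^*-\sum_{t=1}^n w_t\log(\mathbf u_t^\top\mathbf x_t)\Big],\qquad V_n(\pi)=\mathbb E\Big\|\Big(\sum_{t=1}^n\mathbf x_t-\mathbf c\Big)_+\Big\|.$$
Constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $n$.

## 4 Revealed Preference Algorithm and Regret Guarantees

We recall the algorithm (Section 4.1) and then give its guarantees for a fixed step size (Section 4.2) and a two-stage step size (Section 4.3).

### 4.1 Revealed Preference Algorithm

**Algorithm 1 (JY).** Start from any $\mathbf p^1>\mathbf 0$. For $t=1,\dots,n$, post $\mathbf p^t$, observe $\mathbf x_t$, and set
$$\mathbf p^{t+1}=\mathbf p^t+\gamma_t(\mathbf x_t-\mathbf d). \tag{2}$$

Our bounds use the following constants, none of which depends on $n$:
$$a=\min\Big\{\min_j p^1_j,\ \frac{\underline w}{4\rho^3\|\mathbf d\|_1}\Big\},\qquad \underline p=\frac a{2m},\qquad \bar p=\max_j\max\Big\{p^1_j,\ \frac{2\bar w}{d_j}\Big\},$$
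$$G=\|\mathbf d\|_1+\frac{\bar w}{\underline p},\qquad \bar\gamma=\frac{\underline p}{2G}.$$

### 4.2 Regret and Constraint Violation with a Fixed Step Size

**Theorem 1 (Fixed Step Size; JY, Theorem 3).** *Under Assumption 1, let $\pi$ be Algorithm 1 with $\gamma_t=\eta/\sqrt n\le\bar\gamma$, where $\eta>0$. Then*
$$R_n(\pi)\le\Big(\frac{\|\mathbf p^1\|^2}{2\eta}+\frac{\eta G^2}2\Big)\sqrt n,\qquad V_n(\pi)\le\frac{\bar p\sqrt m}{\eta}\sqrt n .$$

*Proof sketch.* Let $\mu$ be the smallest price. In one step, supply raises $\Phi$ by at most a multiple of $\gamma_t/\mu^2$. By (1), the whole budget goes to goods priced at most $\rho\mu$, so demand lowers $\Phi$ by at least a multiple of $\gamma_t/\mu^3$. Demand wins when $\mu$ is small, and hence $\Phi$ stays bounded. Purchases are then bounded, and both metrics are controlled by telescoping sums. ∎

Appendix A gives the complete proof. Any $\eta\le\bar\gamma$ satisfies the hypothesis for all $n\ge1$, and every $\eta>0$ satisfies it for large $n$. Some restriction is necessary, since a large first step can make the price of an unpurchased good negative.

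### 4.3 Regret and Constraint Violation with a Two-Stage Step Size

**Theorem 2 (Two-Stage Step Size; extends JY, Theorem 4).** *Under Assumption 1, fix $\eta_1,\eta_2>0$. Let $\pi$ be Algorithm 1 with step size $\gamma_e=\eta_1n^{-2/5}$ for the first $T=\lceil n^{4/5}\rceil$ users and $\gamma_p=\eta_2n^{-3/5}$ afterwards, where $\gamma_e,\gamma_p\le\bar\gamma$. Then $R_n(\pi)\le O(n^{2/5})$ and $V_n(\pi)\le O(n^{2/5})$.*

*Proof sketch.* Evaluating the dual objective at the geometric mean of two price vectors shows that it grows quadratically around its minimizer. The first stage therefore brings prices within $O(n^{-1/5})$ of the minimizer in expectation, and the second stage keeps them there. This shrinks the telescoped terms of the second stage. ∎

Appendix B gives the complete proof. The support of $\mathcal D$ need not be finite.

## 5 Static Pricing and Adaptive Expected Equilibrium Pricing

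### 5.1 Lower Bound for Static Pricing

**Theorem 3 (Static Pricing; JY, Theorem 1).** *There is a finitely supported instance satisfying Assumption 1 on which every policy $\pi$ that posts the same price to all users has $\max\{R_n(\pi),V_n(\pi)\}=\Omega(\sqrt n)$.*

The proof, in Appendix C, uses one good and two possible budgets.

### 5.2 Adaptive Expected Equilibrium Pricing

Suppose that $\mathcal D$ is known and has finitely many types $(\tilde w_k,\tilde{\mathbf u}_k)$, with probabilities $q_k>0$. Utilities may be zero, but each good is valued by some type. For $\mathbf b>\mathbf 0$, the certainty equivalent problem is
$$CE(\mathbf b):\qquad \max\Big\{\sum_k q_k\tilde w_k\log(\tilde{\mathbf u}_k^\top\mathbf z_k):\ \sum_kq_k\mathbf z_k\le\mathbf b,\ \mathbf z_k\ge\mathbf 0\Big\}.$$

**Algorithm 2 (JY).** Fix $\mathbf 0<\Delta<\mathbf d$, and let $\mathbf d_t=(\mathbf c-\sum_{s<t}\mathbf x_s)/(n-t+1)$. Let $\tau$ be the first $t\in[n]$ with $\mathbf d_t\notin[\mathbf d-\Delta,\mathbf d+\Delta]$, or $n+1$ if there is none. Post the capacity multipliers of $CE(\mathbf d_t)$ when $t<\tau$, and those of $CE(\mathbf d)$ when $t\ge\tau$.

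As in JY, ties are broken so that a user of type $k$ takes the bundle $\mathbf z_k$ from the program that set the prices.

**Theorem 4 (Known Distribution; JY, Theorem 2).** *Algorithm 2 has $R_n(\pi)\le O(\log n)$ and $V_n(\pi)\le O(1)$.*

*Proof sketch.* Until time $\tau$, the vector $\mathbf d_t$ is a martingale with variance $O(1/(n-t+1))$, and $\mathbb E[n+1-\tau]=O(1)$. The part of the regret that is linear in $\mathbf d_t-\mathbf d$ averages out. Quadratic growth bounds the rest by the sum of the variances. ∎

Appendix D gives the complete proof. It does not use the estimate on $\sum_t\mathbb E\|\mathbf p^t-\mathbf p^*\|$ asserted in JY's Lemma 4, because only squared deviations enter.

## 6 Conclusion and Future Work

The $O(\sqrt n)$ guarantee for revealed preference pricing follows from one invariant, a bound on $\sum_j1/p_j$, together with two telescoping sums. A geometric-mean inequality then gives the $O(n^{2/5})$ rate for general distributions.

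The invariant relies on strictly positive utilities. It would be useful to have an equally short argument when users may assign zero value to some goods. The best rate attainable from revealed preferences is also not determined here.

## Appendix A: Proof of Theorem 1

We bound the prices, then bound the regret of a general policy, and finally telescope.

### A.1 Positivity and Boundedness of Prices

**Lemma 1 (Reciprocal Barrier).** *Suppose that Assumption 1 holds and $0<\gamma_t\le\bar\gamma$ for all $t$. On every sample path of Algorithm 1, $\mathbf p^t\in[\underline p,\bar p]^m$ for $t\le n+1$, and $\|\mathbf x_t-\mathbf d\|\le G$ for $t\le n$.*

*Proof.* We show by induction that
$$0<p^t_j\le\bar p\ \text{ for all } j,\qquad \Phi(\mathbf p^t)\le 1/\underline p .$$
This holds at $t=1$, since $\Phi(\mathbf p^1)\le m/a$. Assume it at time $t$, drop the time index, and write $\mathbf p'$ for the next price vector.

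Let $\mu=\min_jp_j$, so that $\mu\ge1/\Phi(\mathbf p)\ge\underline p$. The budget constraint gives $\|\mathbf x\|_1\le\bar w/\underline p$, and hence $\|\mathbf x-\mathbf d\|\le G$. Each price thus moves by at most $\gamma G\le\underline p/2$, so
$$p_j/2\le p_j'\le2p_j. \tag{3}$$
In particular, $\mathbf p'>\mathbf 0$. A price rises only if $x_j>d_j$, which forces $p_j<\bar w/d_j$, and then $p'_j\le2p_j\le\bar p$. It remains to bound $\Phi(\mathbf p')$.

If $\mu\ge a$, then (3) gives $\Phi(\mathbf p')\le2m/a=1/\underline p$.

If $\mu<a$, then (3) followed by (1) gives
$$\frac{\Phi(\mathbf p')-\Phi(\mathbf p)}\gamma=\sum_j\frac{d_j-x_j}{p_jp_j'}\le\sum_j\frac{2d_j}{p_j^2}-\sum_j\frac{p_jx_j}{2p_j^3}\le\frac{2\|\mathbf d\|_1}{\mu^2}-\frac{\underline w}{2\rho^3\mu^3}\le0,$$
where the last step uses $\mu<a\le\underline w/(4\rho^3\|\mathbf d\|_1)$. Hence $\Phi(\mathbf p')\le\Phi(\mathbf p)\le1/\underline p$. ∎

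### A.2 Generic Regret Bound

A user $(w,\mathbf u)$ who buys optimally at prices $\mathbf p>\mathbf 0$ contributes
$$v(\mathbf p)=w\log\Big(w\max_j\frac{u_j}{p_j}\Big)$$
to the objective. Every bundle $\mathbf y\ge\mathbf 0$ satisfies $\mathbf u^\top\mathbf y\le(\mathbf p^\top\mathbf y)\max_ju_j/p_j$. Applying $\log z\le z-1$ to $z=\mathbf p^\top\mathbf y/w$ therefore gives
$$w\log(\mathbf u^\top\mathbf y)\le v(\mathbf p)+\mathbf p^\top\mathbf y-w. \tag{4}$$

Define the dual objective $D(\mathbf p)=\mathbf p^\top\mathbf d+\mathbb E[v(\mathbf p)-w]$. Throughout the appendices, either Assumption 1 holds or $\mathcal D$ has finite support. In both cases $v$ is bounded, and $D$ is continuous, on compact sets of positive prices.

**Lemma 2 (Generic Regret Bound).** *If the prices of a policy $\pi$ lie in a compact set of positive vectors, then*
$$R_n(\pi)\le\sum_{t=1}^n\mathbb E\big[(\mathbf p^t)^\top\mathbf d-w_t\big].$$

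*Proof.* Sum (4) over the bundles of a hindsight optimum and take expectations. This gives $\mathbb E[U_n^*]/n\le D(\mathbf p)$ for every fixed $\mathbf p>\mathbf 0$, and so for every value of $\mathbf p^t$. Since $\mathbf p^t$ is independent of user $t$,
$$\frac{\mathbb E[U_n^*]}n\le\mathbb E[D(\mathbf p^t)]=\mathbb E\big[w_t\log(\mathbf u_t^\top\mathbf x_t)+(\mathbf p^t)^\top\mathbf d-w_t\big].$$
Summing over $t$ proves the claim. ∎

### A.3 Regret and Constraint Violation Bounds

Take squared norms in (2). Since $(\mathbf p^t)^\top\mathbf x_t=w_t$ and, by Lemma 1, $\|\mathbf x_t-\mathbf d\|\le G$,
$$(\mathbf p^t)^\top\mathbf d-w_t\le\frac{\|\mathbf p^t\|^2-\|\mathbf p^{t+1}\|^2}{2\gamma_t}+\frac{\gamma_tG^2}2. \tag{5}$$
For a constant step size $\gamma$, both (5) and (2) telescope. Lemmas 1 and 2 then give
$$R_n(\pi)\le\frac{\|\mathbf p^1\|^2}{2\gamma}+\frac{n\gamma G^2}2,\qquad \Big\|\sum_{t=1}^n\mathbf x_t-\mathbf c\Big\|=\frac{\|\mathbf p^{n+1}-\mathbf p^1\|}\gamma\le\frac{\bar p\sqrt m}\gamma .$$
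Setting $\gamma=\eta/\sqrt n$ proves Theorem 1. ∎

## Appendix B: Proof of Theorem 2

### B.1 Quadratic Growth

Let $\mathbf x$ be an optimal bundle at prices $\mathbf p$ for a user drawn from $\mathcal D$. Applying (4) to this bundle at other prices $\mathbf r>\mathbf 0$ gives $v(\mathbf p)\le v(\mathbf r)+(\mathbf r-\mathbf p)^\top\mathbf x$. Hence
$$D(\mathbf p)-D(\mathbf r)\le(\mathbf p-\mathbf r)^\top(\mathbf d-\mathbb E\mathbf x). \tag{6}$$

**Lemma 3 (Quadratic Growth).** *Let $\mathbf p^*$ minimize $D$ over a box $[\ell,h]^m$ with $\ell>0$, and let $\kappa=\min_jd_j/(4h)$. For every $\mathbf p$ in the box, with $\mathbf x$ as above,*
$$\kappa\|\mathbf p-\mathbf p^*\|^2\le D(\mathbf p)-D(\mathbf p^*)\le(\mathbf p-\mathbf p^*)^\top(\mathbf d-\mathbb E\mathbf x).$$

*Proof.* The second inequality is (6). For the first, let $g_j=\sqrt{p_jp_j^*}$. Then $\mathbf g$ lies in the box, so $D(\mathbf g)\ge D(\mathbf p^*)$. Moreover,
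$$\Big(\max_j\frac{u_j}{g_j}\Big)^2\le\max_j\frac{u_j}{p_j}\cdot\max_j\frac{u_j}{p_j^*},$$
so $2v(\mathbf g)\le v(\mathbf p)+v(\mathbf p^*)$. Therefore
$$D(\mathbf p)-D(\mathbf p^*)\ge D(\mathbf p)+D(\mathbf p^*)-2D(\mathbf g)\ge\sum_jd_j\Big(\sqrt{p_j}-\sqrt{p_j^*}\Big)^2\ge\kappa\|\mathbf p-\mathbf p^*\|^2 .$$
The last step uses $(\sqrt{p_j}+\sqrt{p_j^*})^2\le4h$. ∎

### B.2 Regret and Constraint Violation Bounds

By Lemma 1, prices stay in $[\underline p,\bar p]^m$ during both stages. Let $\mathbf p^*$ minimize $D$ over this box, and put $e_t=\mathbb E\|\mathbf p^t-\mathbf p^*\|^2$. Expand $\|\mathbf p^{t+1}-\mathbf p^*\|^2$ using (2), and apply Lemma 3 conditionally on the past. This gives
$$e_{t+1}\le(1-2\kappa\gamma_t)e_t+\gamma_t^2G^2 .$$
Here $2\kappa\gamma_t\le1$, because $\min_jd_j\le G$ and $\underline p\le\bar p$. Summing the geometric series in each stage yields
$$e_{T+1}\le m\bar p^2\exp(-2\kappa\gamma_eT)+\frac{\gamma_eG^2}{2\kappa},\qquad e_{n+1}\le e_{T+1}+\frac{\gamma_pG^2}{2\kappa}.$$
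Since $\gamma_eT\ge\eta_1n^{2/5}$, both quantities are $O(n^{-2/5})$. Consequently
$$Z:=\mathbb E\|\mathbf p^{n+1}-\mathbf p^{T+1}\|\le\sqrt{e_{n+1}}+\sqrt{e_{T+1}}=O(n^{-1/5}).$$

Now telescope (5) and (2) within each stage. By Lemma 2 and the bound $\|\mathbf p^{T+1}\|^2-\|\mathbf p^{n+1}\|^2\le2\bar p\sqrt m\,\|\mathbf p^{n+1}-\mathbf p^{T+1}\|$,
$$R_n(\pi)\le\frac{\|\mathbf p^1\|^2}{2\gamma_e}+\frac{\bar p\sqrt m\,Z}{\gamma_p}+\frac{G^2}2(T\gamma_e+n\gamma_p),\qquad V_n(\pi)\le\frac{\bar p\sqrt m}{\gamma_e}+\frac Z{\gamma_p}.$$
Every term is $O(n^{2/5})$. ∎

## Appendix C: Proof of Theorem 3

Take one good with capacity $n$ and utility $1$. Budgets are $1/2$ or $3/2$ with equal probability. For a static price $p>0$, put $W=\sum_tw_t$ and $z=W/(np)$.

User $t$ buys $w_t/p$. The hindsight optimum gives that user $nw_t/W$, as (4) shows at the price $W/n$. The realized regret is thus $-W\log z\ge W(1-z)$, and the realized violation is $n(z-1)_+$. Since $n/2\le W\le3n/2$,
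$$R_n(\pi)+2V_n(\pi)\ge\mathbb E\big[W(1-z)+2n(z-1)_+\big]\ge\frac n2\,\mathbb E|z-1|=\frac{\mathbb E|W-np|}{2p}.$$

If $p>3$, then $z\le1/2$ and this is at least $n/4$. If $p\le3$, it is at least $\mathbb E|W-n|/6$, because $n$ is a median of $W$. By the central limit theorem, $\mathbb E|W-n|=\Omega(\sqrt n)$. In both cases $R_n(\pi)+2V_n(\pi)=\Omega(\sqrt n)$ uniformly in $p$, which proves the theorem. ∎

## Appendix D: Proof of Theorem 4

We use two classical results.

- **Eisenberg–Gale theorem.** For $\mathbf b>\mathbf 0$, let $(\mathbf z_k)$ solve $CE(\mathbf b)$ with capacity multipliers $\mathbf p$. Then $\mathbf p>\mathbf 0$, each $\mathbf z_k$ is an optimal bundle for type $k$ at $\mathbf p$, and $\sum_kq_k\mathbf z_k=\mathbf b$. In particular, $\mathbf p^\top\mathbf b=\mathbb Ew$.
- **Azuma–Hoeffding inequality.** If a real martingale satisfies $|M_{s+1}-M_s|\le\sigma_s$ for constants $\sigma_s$, then $\mathbb P(|M_t-M_1|\ge\delta)\le2\exp\big(-\delta^2/(2\sum_{s<t}\sigma_s^2)\big)$.

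**Bounded bundles and prices.** For $\mathbf b\in[\mathbf d-\Delta,\mathbf d+\Delta]$ we have $\mathbf z_k\le2\mathbf d/q_k$. So a constant $L$ bounds all $\|\mathbf z_k\|$ and $\|\mathbf z_k-\mathbf b\|$. Optimality of $\mathbf z_k$ and the identity $\mathbf p^\top\mathbf b=\mathbb Ew$ give
$$\frac{\tilde w_k\tilde u_{kj}}{\tilde{\mathbf u}_k^\top\mathbf z_k}\le p_j\le\frac{\bar w}{b_j}.$$
Every good is valued by some type, so all posted prices lie in a fixed box $[\ell,h]^m$ with $\ell>0$. Let $\mathbf p^*$ be the prices of $CE(\mathbf d)$. Expected demand at $\mathbf p^*$ equals $\mathbf d$, so $\mathbf p^*$ minimizes $D$ by (6).

**Bound on the stopping time.** For $t<\min\{\tau,n\}$, we have $\mathbf d_{t+1}-\mathbf d_t=(\mathbf d_t-\mathbf x_t)/(n-t)$, and $\mathbf x_t$ has conditional mean $\mathbf d_t$. Thus $\mathbf b_t=\mathbf d_{\min\{t,\tau\}}$, for $t\in[n]$, is a martingale starting at $\mathbf d$. Its increments have norm at most $L/(n-t)$.

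Let $\delta=\min_j\Delta_j$, and note that $\sum_{s<t}(n-s)^{-2}\le2/(n-t+1)$. The event $\tau\le t$ occurs exactly when $\mathbf b_t\notin[\mathbf d-\Delta,\mathbf d+\Delta]$. Orthogonality of increments and the Azuma–Hoeffding inequality give
$$\mathbb E\|\mathbf b_t-\mathbf d\|^2\le\frac{2L^2}{n-t+1},\qquad \mathbb P(\tau\le t)\le2m\exp\Big(-\frac{\delta^2(n-t+1)}{4L^2}\Big). \tag{7}$$
In particular, $\mathbb E[n+1-\tau]=\sum_{t=1}^n\mathbb P(\tau\le t)=O(1)$.

**Constraint violation.** We have $\tau\ge2$ and $\mathbf d_{\tau-1}>\mathbf 0$, so the users before $\tau-1$ do not exhaust any good. Hence $V_n(\pi)\le L\,\mathbb E[n+2-\tau]=O(1)$.

**Regret.** The quantity $(\mathbf p^t)^\top\mathbf d-\mathbb Ew$ equals $(\mathbf p^t)^\top(\mathbf d-\mathbf b_t)$ for $t<\tau$, and is zero for $t\ge\tau$. Subtracting the mean-zero variable $(\mathbf p^*)^\top(\mathbf d-\mathbf b_t)$ gives
$$\mathbb E\big[(\mathbf p^t)^\top\mathbf d-w_t\big]=\mathbb E\big[\mathbf 1_{t<\tau}(\mathbf p^t-\mathbf p^*)^\top(\mathbf d-\mathbf b_t)\big]-\mathbb E\big[\mathbf 1_{t\ge\tau}(\mathbf p^*)^\top(\mathbf d-\mathbf b_t)\big].$$

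The last term is $O(\mathbb P(\tau\le t))$, since $\|\mathbf b_t-\mathbf d\|\le\|\Delta\|+L$. For $t<\tau$, Lemma 3 and the Cauchy–Schwarz inequality give
$$\kappa\|\mathbf p^t-\mathbf p^*\|^2\le(\mathbf p^t-\mathbf p^*)^\top(\mathbf d-\mathbf b_t)\le\|\mathbf p^t-\mathbf p^*\|\,\|\mathbf d-\mathbf b_t\|,$$
so the middle expression is at most $\|\mathbf d-\mathbf b_t\|^2/\kappa$. By Lemma 2 and (7),
$$R_n(\pi)\le\frac{2L^2}\kappa\sum_{t=1}^n\frac1{n-t+1}+O(1)=O(\log n).\qquad∎$$
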